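\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\diag}[1]{\left[#1\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-$p$-Laplacian with measurable axes]{Failure and validity of the Krylov--Safonov theorem for pseudo-$p$-Laplacian equations with measurable axes}
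\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In divergence form, ellipticity in the direction of the gradient is enough for the Harnack inequality. We show that in nondivergence form it is not: in every dimension $n\ge3$, H\"older continuity, the Harnack inequality and the Liouville theorem fail for the pseudo-$p$-Laplacian with measurable, uniformly independent axes. The axes in our example range over a subset of the sphere of finite length. This is optimal, since all three results hold when the axes range over a closed set of length zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the Harnack inequality and H\"older continuity for the nondivergence pseudo-$p$-Laplacian with variable axes,
\begin{align}\label{model}
\sum_{i=1}^n|X_i(x)\cdot Du|^p\,\langle D^2u\,X_i(x),X_i(x)\rangle=f(x),
\end{align}
where $p>0$ and $X_1,\dots,X_n$ are measurable unit vector fields. Fix $\theta>0$. For a closed set $\cE\subset\Sph^{n-1}$ of admissible axes, let
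\[
\cF(\cE)=\{X=(X_1,\dots,X_n)\in\R^{n\times n}: X_i\in\cE,\ |\det X|\ge\theta\},
\]
which we assume to be nonempty. Write $\diag{t_i}$ for the diagonal matrix with entries $t_i$, and $\mathcal M^\pm$ for the Pucci operators with constants $0<\lambda\le1\le\Lambda$. We set
\begin{gather*}
N_X(\xi,M)=\diag{|X_i\cdot\xi|^{p/2}}X^TMX\diag{|X_i\cdot\xi|^{p/2}},\\
\cP^-_\cE(\xi,M)=\min_{X\in\cF(\cE)}\mathcal M^-(N_X(\xi,M)),\qquad
\cP^+_\cE(\xi,M)=\max_{X\in\cF(\cE)}\mathcal M^+(N_X(\xi,M)),
\end{gather*}
and consider viscosity solutions of
\begin{align}\label{PDE}
\begin{cases}
\cP^-_\cE(Du,D^2u)-\Lambda|Du|^{p+1}\le f(x),\\
\cP^+_\cE(Du,D^2u)+\Lambda|Du|^{p+1}\ge f(x),
\end{cases}\quad\text{in }B_1.
\end{align}
Every classical solution of \eqref{model} with $X(x)\in\cF(\cE)$ satisfies \eqref{PDE}. Three choices of $\cE$ serve as examples.
\begin{enumerate}
\item $\cE=\{e_1,\dots,e_n\}$ gives the inequalities of Byun and Kim \cite{BK25}.
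\item A finite set $\cE$ describes an arbitrary mixture of finitely many anisotropic media.
\item $\cE=\Sph^{n-1}$ allows all measurable, uniformly independent axes.
\end{enumerate}

The divergence form counterpart of \eqref{model} comes from the functional $\int\sum_i|X_i(x)\cdot Du|^{p+2}$. There the set $\cE$ plays no role. The Harnack inequality and H\"older continuity follow from Serrin's theorem \cite{Serrin64}, because $\sum_i|X_i\cdot\xi|^{p+2}$ is comparable to $|\xi|^{p+2}$. If \eqref{model} is written as $\tr(aD^2u)=f$, the same comparability reads
\begin{align}\label{coercive}
a\ge0,\qquad \langle a\,Du,Du\rangle\ge c\,|Du|^2\tr a.
\end{align}
Thus the equation is uniformly elliptic in the direction of the gradient. Condition \eqref{coercive} makes $|x|^{-\beta}$ a barrier for large $\beta$, and so gives the strong maximum principle and the doubling property. The question behind this paper is whether it also gives the theorem of Krylov and Safonov \cite{KS}.

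The known nondivergence results for measurable coefficients use more structure. Imbert and Silvestre \cite{IS} and Mooney \cite{Mooney} assume uniform ellipticity for all large gradients. Phan \cite{Phan} allows in addition certain unbounded, purely $1$-unrectifiable sets of exceptional gradients. Equation \eqref{model} degenerates on whole hyperplanes of gradients and is not of either type. For fixed axes, Byun and Kim \cite{BK25} proved the Harnack inequality by sliding paraboloids adapted to the axes and slicing along the degenerate directions. They treated different exponents $p_i$ in \cite{BK26}. Lipschitz estimates \cite{Demengel,BD,BBLV} and, in divergence form, $C^{1,\alpha}$ estimates \cite{LOS} are also known for fixed axes. On the negative side, Bowman \cite{Bowman} showed that the Harnack inequality can fail when the reciprocal of the least eigenvalue is only bounded in $L^q$, $q<n-1$. His examples are cusps along a line. They already violate the doubling property, so they are excluded by \eqref{coercive}.

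Our first main result answers the question in the negative.

\begin{thm}\label{Main1}
Let $n\ge3$. There are $\theta>0$, a finite union $\cE\subset\Sph^{n-1}$ of great circles, and bounded uniformly continuous functions $u,\tilde u$ on $\R^n$ such that the following hold for every $p>0$.
\begin{enumerate}
\item Both functions are viscosity solutions of $\cP^-_\cE\le0\le\cP^+_\cE$ in $\R^n$, even for $\lambda=\Lambda=1$.
\item For some $c>0$ we have $\osc_{B_r}u\ge c/|\log r|$ whenever $0<r<1/2$. In particular, $u$ is not H\"older continuous.
\item The function $\tilde u$ is not constant and belongs to $W^{2,q}_{loc}(\R^n)$ for all $q<\infty$. It solves \eqref{model} almost everywhere, with $f=0$, for a Borel map $X:\R^n\to\cF(\cE)$.
\end{enumerate}
\end{thm}

In terms of linear equations this takes the following form.

\begin{cor}\label{maincor}
Let $n\ge3$. There is $c>0$ with the following property. For every $\epsilon>0$ there are $u\in\bigcap_{q<\infty}W^{2,q}_{loc}(\R^n)$ and a Borel matrix field $a$ with $\tr a=1$, satisfying \eqref{coercive}, such that
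\[
\tr(aD^2u)=0\ \text{ a.e.},\qquad 0\le u\le1,\qquad \inf_{B_\epsilon}u<\epsilon,\qquad\sup_{B_\epsilon}u>1-\epsilon.
\]
\end{cor}

The set $\cE$ in Theorem \ref{Main1} has finite length. Our second main result shows that it cannot be made smaller in the scale of Hausdorff measures. We denote by $\cE^s$ the closed $s$-neighborhood of $\cE$ in the sphere.

\begin{thm}\label{Main2}
Let $n\ge2$ and let $\cE\subset\Sph^{n-1}$ be closed with $\mathcal H^1(\cE)=0$. There are $s,\alpha,C>0$, depending only on $n,p,\lambda,\Lambda,\theta$ and $\cE$, with the following property. If $f\in C(B_1)\cap L^\infty(B_1)$ and $u\in C(B_1)$ is a viscosity solution of \eqref{PDE} with $\cE^s$ in place of $\cE$, then
\[
\|u\|_{C^\alpha(B_{1/2})}\le C\Bigl(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}^{\frac1{1+p}}\Bigr).
\]
If moreover $u\ge0$, then
\[
\sup_{B_{1/2}}u\le C\Bigl(\inf_{B_{1/2}}u+\|f\|_{L^\infty(B_1)}^{\frac1{1+p}}\Bigr).
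\]
Bounded viscosity solutions of $\cP^-_{\cE^s}\le0\le\cP^+_{\cE^s}$ in $\R^n$ are constant.
\end{thm}

This covers all finite mixtures. Since $s>0$, it also applies locally to continuous axes. We deduce it from a criterion that makes no reference to axes.

Let $S_+(n)$ be the set of nonnegative symmetric matrices, and let $\cA\subset\Sph^{n-1}\times S_+(n)$ be compact. For $\xi\ne0$ we regard $\cA(\xi)=\{a:(\xi/|\xi|,a)\in\cA\}$ as the set of coefficients allowed at the gradient $\xi$. We call a $C^1$ curve $\zeta:[0,1]\to\R^n$ \emph{characteristic} if, for a set of $t$ of positive measure,
\[
\zeta(t)\ne0,\qquad\zeta'(t)\ne0,\qquad a\,\zeta'(t)=0\ \text{ for some }a\in\cA(\zeta(t)).
\]
The class $S(\cA,\Lambda,\gamma)$ consists of the functions which satisfy $|\tr(aD^2u)|\le\Lambda|Du|$, for some $a\in\cA(Du)$, wherever $|Du|>\gamma$; see Definition \ref{defS}. We denote by $\cA^\eta$ the closed $\eta$-neighborhood of $\cA$ in $\Sph^{n-1}\times S_+(n)$.

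\begin{thm}\label{Main3}
Let $n\ge2$ and assume that $\cA$ has no characteristic curve. Then there is $\eta=\eta(\cA)>0$ such that, for all $\Lambda,\gamma\ge0$, every $u\in S(\cA^\eta,\Lambda,\gamma)$ in $B_1$ satisfies
\[
\|u\|_{C^\alpha(B_{1/2})}\le C\bigl(\|u\|_{L^\infty(B_1)}+\gamma\bigr),\qquad\text{and}\qquad
\sup_{B_{1/2}}u\le C\Bigl(\inf_{B_{1/2}}u+\gamma\Bigr)\ \text{ if }u\ge0.
\]
Here $\alpha,C>0$ depend only on $\cA$ and $\Lambda$. Bounded functions of class $S(\cA^\eta,0,0)$ in $\R^n$ are constant.
\end{thm}

For matrices of trace one, condition \eqref{coercive} says exactly that no \emph{radial} segment is characteristic. By Theorem \ref{Main1}, the other curves cannot be ignored. Only the kernels of the matrices enter Theorem \ref{Main3}. For instance, it applies under the one-sided condition $\diag{\psi(D_iu/|Du|)}\le a\le\Lambda I_n$, for any continuous $\psi\ge0$ vanishing only at $0$.

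We point out what is not claimed. The positive results require bounded $f$, so they do not contain the $L^n$ statement of \cite{BK25}, and their constants come from compactness. We do not assert that every set $\cE$ of positive length carries a counterexample. The axes in Theorem \ref{Main1} are uniformly independent but not orthogonal. Finally, Theorem \ref{Main1} says nothing about $n=2$, where Serrin \cite{Serrin56} proved the Harnack inequality for linear equations from barriers and plane topology alone.

Let us describe the proofs. Under \eqref{coercive}, a supersolution may have a sharp valley along a segment, provided the slope across the valley is at most a fixed multiple of the slope along it. To bound the slope across, it is enough to control the function at nearby lattice points on every dyadic scale. We do this by passing new valleys through those points, $K$ times steeper than the first one, and we repeat the procedure $N$ times. The slope grows like $K^N$, while the size of the network grows like $C^N$ with $C$ independent of $K$. The outcome is a supersolution which is constant outside a set that looks at most $5/4$-dimensional at resolution $K^{-N}$. Since $\frac54+\frac54<3$, two such sets in random position in $\R^3$ are disjoint. This yields a supersolution $v$ and a subsolution $w\le v$ with $\inf v<\sup w$. Solving a double obstacle problem between them gives Theorem \ref{Main1}.

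For Theorem \ref{Main3} we slide ordinary paraboloids, following Cabr\'e \cite{Cabre} and Savin \cite{Savin}. No pointwise bound on the Jacobian of the contact map is available. We show only that the contact set has positive measure; otherwise Alberti's theorem \cite{Alberti} produces a characteristic curve. Positivity of measure does not transfer from a limit to the approximating functions, but divergence of the integral of the logarithm of the distance to the contact set does. This weaker information suffices for an $L^\epsilon$ estimate. Dyadic decompositions around the contact set, stopped at a finite scale, appear in De Silva and Savin \cite{DS}. The closest result to Theorem \ref{Main3} that we know is \cite{Phan}, where curves of gradients also enter the hypothesis, through unrectifiability. Our condition takes their direction into account, and this is what permits degeneracy on hypersurfaces.

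Section \ref{sec2} collects definitions and quoted results. The thin supersolutions are built in Section \ref{sec3}, and Theorem \ref{Main1} is proved in Section \ref{sec4}. Section \ref{sec5} contains the doubling property and the measure estimate, and Section \ref{sec6} the proofs of Theorems \ref{Main3} and \ref{Main2}.

\section{Notations and Preliminaries}\label{sec2}

We write $|x|$, $|x|_1$ and $\|x\|$ for the Euclidean, $\ell^1$ and maximum norms. Balls $B_r(z)$ are open, while cubes $Q_r(z)=\{x:\|x-z\|\le r\}$ are closed. The center is omitted when it is the origin. A $C^2$ function $\phi$ touches $v$ from below at $x$ if $\phi(x)=v(x)$ and $\phi\le v$ near $x$. We recall that $\mathcal M^-(M)$ and $\mathcal M^+(M)$ are the minimum and the maximum of $\tr(bM)$ over $\lambda I_n\le b\le\Lambda I_n$. The operators $\cP^\pm_\cE$ are continuous, and viscosity solutions of \eqref{PDE} are understood as in \cite{CIL}.

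\begin{defn}\label{defS}
A lower semicontinuous function $v$ with values in $(-\infty,\infty]$ belongs to $\overline S(\cA,\Lambda,\gamma)$ if, whenever $\phi$ touches $v$ from below at an interior point $x$ of its domain and $|D\phi(x)|>\gamma$, we have
\[
\tr(aD^2\phi(x))\le\Lambda|D\phi(x)|\quad\text{for some }a\in\cA(D\phi(x)).
\]
Let $\check\cA=\{(-\nu,a):(\nu,a)\in\cA\}$. A continuous function $u$ belongs to $S(\cA,\Lambda,\gamma)$ if $u\in\overline S(\cA,\Lambda,\gamma)$ and $-u\in\overline S(\check\cA,\Lambda,\gamma)$.
\end{defn}

The counterexample uses a more concrete notion.

\begin{defn}
Let $\cD\subset\Sph^2$ be a finite set containing $e_1,e_2,e_3$, and let $0<\mu\le1/2$. A continuous function $v$ on $\R^3$ is a \emph{$(\cD,\mu)$-supersolution at $x$} if, for every $\phi$ touching $v$ from below at $x$, there is $d\in\cD$ with
\[
|d\cdot D\phi(x)|\ge\mu|D\phi(x)|\qquad\text{and}\qquad\langle D^2\phi(x)d,d\rangle\le0.
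\]
\end{defn}

\begin{prop}\label{basic}
$(\cD,\mu)$-supersolutions have the following properties.
\begin{enumerate}
\item They are preserved by translations, dilations, multiplication by positive numbers and addition of constants.
\item If $v\le v_1$, $v(x)=v_1(x)$ and $v_1$ is a supersolution at $x$, then so is $v$.
\item A locally uniform limit of supersolutions in an open set is a supersolution there.
\item Constants are supersolutions, and $|x|_1$ is a supersolution in $\R^3\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Items (1) and (2) and the case of constants are immediate. Item (3) is the usual stability argument, since $\cD$ is finite. If $\phi$ touches $|\cdot|_1$ from below at $x$ and $x_i\ne0$, then $|D_i\phi(x)|=1$, $D_{ii}\phi(x)\le0$ and $|D\phi(x)|\le\sqrt3$.
\end{proof}

We need two results from measure theory. The first combines Aleksandrov's theorem with the $C^1$ approximation of the $BV$ map $Dh$.

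\begin{lem}[{\cite[Chapter 6]{EG}}]\label{Alex}
Let $h$ be semiconcave in a ball of $\R^n$. There are a Borel subset $Y$ of positive measure and a map $\Xi\in C^1(\R^n;\R^n)$ such that, at each $y\in Y$, the function $h$ has a second order Taylor expansion with gradient $\Xi(y)$ and Hessian $D\Xi(y)$.
\end{lem}

\begin{lem}[\cite{Alberti}]\label{Alb}
Let $\Omega\subset\R^n$ be bounded and open, let $F:\Omega\to\R^n$ be Borel, and let $\epsilon>0$. There is $\psi\in C^1(\Omega)$ with $D\psi=F$ outside a set of measure less than $\epsilon$.
\end{lem}

\section{Thin supersolutions}\label{sec3}

Let $\Sigma=\{-1,0,1\}^3$ and $\cD_0=\{\sigma/|\sigma|:\sigma\in\Sigma\setminus\{0\}\}$. The goal of this section is the following statement, in which $\mu$ does not depend on $N$.

\begin{prop}\label{thin}
There are absolute constants $K\ge256$, $C>0$ and $\mu\in(0,1/2]$ such that for every integer $N\ge1$ there is a function $V_N:\R^3\to[0,1]$ with these properties:
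\begin{enumerate}
\item $V_N$ is $K^{N+1}$-Lipschitz for the norm $|\cdot|_1$, and $V_N(te_i)\le t$ for $0\le t\le1$ and $i=1,2,3$;
\item $V_N$ is a $(\cD_0,\mu)$-supersolution in $\R^3\setminus\{0\}$;
\item the set $\{V_N<1\}$ lies in $Q_{3N+2}$ and is covered by $CK^{5N/4}$ cubes of side $K^{-N}$.
\end{enumerate}
\end{prop}

Let $K\ge256$ be a power of $2$, to be fixed at the end. A \emph{scale} is a number $\rho\in\{1,\frac12,\frac14,\dots\}$. A \emph{bar of scale $\rho$} is a pair $(I,g)$, where $I=[P_0,P_1]$ is a segment, $g:I\to[0,\infty)$ is affine, and
\[
P_0,P_1\in\rho\Z^3,\qquad\|P_0-P_1\|=\rho,\qquad g(P_0),g(P_1)\in\rho\Z.
\]
Its \emph{ends} are the pairs $(P_i,g(P_i))$. The bar is \emph{$k$-steep} if
\[
\tfrac12K^k\rho\le|g(P_0)-g(P_1)|\le8K^k\rho.
\]
Cutting a $k$-steep bar of scale $\rho$ into $2^m$ equal parts gives $k$-steep bars of scale $2^{-m}\rho$, which we call its \emph{pieces}.

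A pair $(z,h)\in\R^3\times[0,\infty)$ is \emph{anchored} in a family of bars if $h\ge1$, or $z=0$, or $z$ lies in the relative interior of a bar $(I,g)$ of the family with $g(z)\le h$. We also say that $z$ is anchored at height $h$. It is then anchored at every larger height.

We define families $\cB_k$ of $k$-steep bars inductively, writing $\cB_{\le k}=\cB_0\cup\dots\cup\cB_k$. The family $\cB_0$ consists of the three bars $([0,e_i],x_i)$. Given $\cB_k$, a $(k+1)$-steep bar $(I',g')$ of scale $\rho$ is a \emph{candidate} if
\begin{align}\label{cand}
I'\subset Q_{3\rho}(x)\ \text{ and }\ g'\ge g(x)\qquad\text{for some }(I,g)\in\cB_k\text{ and some }x\in I.
\end{align}
We build $\cB_{k+1}$ in countably many rounds. In each round we add all candidates whose two ends are anchored in the union of $\cB_{\le k}$ and the bars added earlier. Consequently,
\begin{align}\label{closure}
\text{a candidate belongs to $\cB_{k+1}$ if and only if both its ends are anchored in $\cB_{\le k+1}$.}
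\end{align}
In particular, $(x,g(x))$ is anchored in $\cB_{\le k}$ for every $(I,g)\in\cB_k$ and every $x\in I$.

The next lemma will bound the slope across a bar.

\begin{lem}\label{shield}
Let $(I,g)\in\cB_k$, let $x\in I$, and let $R$ be a scale. Then every $y\in R\Z^3\cap Q_{5R}(x)$ is anchored in $\cB_{\le k+1}$ at height $g(x)+208K^{k+1}R$.
\end{lem}

\begin{proof}
We use induction on $k$. Put $L=K^{k+1}$ and let $\rho_0$ be the scale of $(I,g)$. Anchoring always refers to $\cB_{\le k+1}$. If $k\ge1$, then \eqref{cand}, the induction hypothesis and $K\ge208$ give a point $\hat x$ with $I\subset Q_{3\rho_0}(\hat x)$ such that, for every scale $\rho$,
\begin{align}\label{parent}
\text{every point of $\rho\Z^3\cap Q_{5\rho}(\hat x)$ is anchored at height }\min_Ig+L\rho.
\end{align}

\textbf{Step 1.} For $\sigma\in\Sigma$ let $|\sigma|_*=|\sigma_1|+2|\sigma_2|+4|\sigma_3|$. We claim that for every scale $\rho\le\rho_0$, every endpoint $z$ of a piece of scale $\rho$ of $(I,g)$, and every $\sigma\in\Sigma$,
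\begin{align}\label{exact}
z+\rho\sigma\text{ is anchored at height }g(z)+L\rho|\sigma|_*.
\end{align}
The point is that the constant does not deteriorate as $\rho\to0$. The case $\sigma=0$ is known, so let $\sigma\ne0$. For $\rho=\rho_0$ the claim follows from \eqref{parent} if $k\ge1$. If $k=0$, it holds because the height is at least $1$.

Assume \eqref{exact} at scale $\rho$, and let $z$ be an endpoint of a piece of scale $\rho/2$. Then $z=\frac12(P+P')$, where $P$ and $P'$ are endpoints, possibly equal, of one piece of scale $\rho$. Let $d=(P'-P)/\rho\in\Sigma$. Split $\sigma=\sigma'+\sigma''$, where $\sigma'_i=\sigma_i$ if $\sigma_id_i>0$ and $\sigma_i'=0$ otherwise. The pairs
\[
(Z,h)=\bigl(P+\rho\sigma',\,g(P)+L\rho|\sigma'|_*\bigr),\qquad
(Z',h')=\bigl(P'+\rho\sigma'',\,g(P')+L\rho|\sigma''|_*\bigr)
\]
are anchored. Since $\sigma'$ and $\sigma''$ have disjoint supports, the average of these pairs is
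\[
\Bigl(z+\frac\rho2\sigma,\ g(z)+L\frac\rho2|\sigma|_*\Bigr),
\]
which is the pair we have to anchor. If $Z=Z'$, we are done, because $\min\{h,h'\}\le\frac12(h+h')$.

Suppose $Z\ne Z'$. The $i$-th coordinate of $(Z'-Z)/\rho=d+\sigma''-\sigma'$ equals $0$ if $\sigma_id_i\ne0$ and $d_i+\sigma_i$ otherwise. Hence $\|Z'-Z\|=\rho$, and the two pairs are the ends of a bar of scale $\rho$. The numbers $|\sigma'|_*$ and $|\sigma''|_*$ are distinct integers in $[0,7]$, and $|g(P)-g(P')|\le8K^k\rho\le L\rho/2$. So this bar is $(k+1)$-steep. It satisfies \eqref{cand} with respect to whichever of $P,P'$ has the smaller value of $g$. By \eqref{closure} it belongs to $\cB_{k+1}$, and its midpoint is anchored. This proves \eqref{exact}.

\textbf{Step 2.} For every scale $\rho$ there is $z\in\rho\Z^3$ with $\|z-x\|\le\rho/2$ such that
\begin{align}\label{box}
\text{every point of $\rho\Z^3\cap Q_\rho(z)$ is anchored at height }g(x)+8L\rho.
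\end{align}
If $\rho\le\rho_0$, let $z$ be an endpoint nearest to $x$ of a piece of scale $\rho$. Then $g(z)\le g(x)+L\rho$, and \eqref{exact} applies. If $\rho>\rho_0$, then $k\ge1$. We let $z$ be a nearest lattice point and apply \eqref{parent}, noting that $Q_\rho(z)\subset Q_{3\rho}(\hat x)$.

\textbf{Step 3.} If $16R>1$, the height in the lemma exceeds $1$ and there is nothing to prove. Otherwise take $\rho=16R$ in Step 2, and choose $H\in\rho\Z$ with $g(x)+8L\rho\le H\le g(x)+9L\rho$. Let $r_i=2^{-i}\rho$. We claim that, for $i=0,\dots,4$,
\[
\text{every point of $r_i\Z^3\cap Q_\rho(z)\cap Q_{5r_i}(x)$ is anchored at height }H+iL\rho.
\]
The case $i=0$ is \eqref{box}. Assume the claim for $i$, and let $y\in r_{i+1}\Z^3\cap Q_\rho(z)\cap Q_{5r_{i+1}}(x)$. We may suppose $y\notin r_i\Z^3$. Let $\sigma\in\{0,1\}^3$ mark the odd coordinates of $y/r_{i+1}$. The two points $y\pm r_{i+1}\sigma$ belong to $r_i\Z^3\cap Q_\rho(z)\cap Q_{3r_i}(x)$. Give them the heights $H+iL\rho$ and $H+iL\rho+Lr_i$. We obtain a candidate of scale $r_i$ with anchored ends. By \eqref{closure}, its midpoint $y$ is anchored at height $H+(i+1)L\rho$.

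Finally, $r_4=R$, $Q_{5R}(x)\subset Q_{\rho/2}(x)\subset Q_\rho(z)$, and $H+4L\rho\le g(x)+208LR$.
\end{proof}

The following bound is uniform in $K$.

\begin{lem}\label{count}
Let $\Gamma_k$ be the union of the segments of the bars in $\cB_k$. For a scale $\rho$, let $n_k(\rho)$ be the least number of cubes of side $\rho$ which cover $\Gamma_k$. There is an absolute constant $C_0\ge2$, independent of $K$, such that
\[
\Gamma_k\subset Q_{3k+1}\qquad\text{and}\qquad n_k(\rho)\le C_0^{k+1}\rho^{-9/8}.
\]
\end{lem}

\begin{proof}
The inclusion follows from \eqref{cand}, and $n_0(\rho)\le3/\rho$. By \eqref{cand}, the bars of scale $R$ in $\cB_{k+1}$ occupy at most $Cn_k(R)$ distinct lattice segments. If $R\ge\rho$, each of these is covered by $R/\rho$ cubes of side $\rho$. The segments of scale less than $\rho$ lie within $\|\cdot\|$-distance $3\rho$ of $\Gamma_k$, so together they are covered by $Cn_k(\rho)$ such cubes. Summing over the scales $R$, we get by induction
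\[
n_{k+1}(\rho)\le C\sum_{\rho\le R\le1}\frac R\rho\,n_k(R)\le\frac{C\,C_0^{k+1}}{\rho}\sum_{\rho\le R\le1}R^{-1/8}\le C'C_0^{k+1}\rho^{-9/8},
\]
with $C'$ absolute. Take $C_0=\max\{3,C'\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
Fix a power of two $K\ge\max\{256,C_0^8\}$ and put $\mu=1/(250K)$. Let
\[
G_k=\{(z,h): z\in I\text{ and }h\ge g(z)\text{ for some }(I,g)\in\cB_{\le k}\}.
\]
We first check by induction that $G_k$ is closed. This is clear for $k=0$. Let $(z_m,h_m)\to(z,h)$, where $(z_m,h_m)$ lies on or above a bar of $\cB_{k+1}$ of scale $\rho_m$. If $\rho_m\to0$, then \eqref{cand} gives $(x_m,h_m)\in G_k$ with $x_m\to z$, so $(z,h)\in G_k$. Otherwise $\rho_m$ is constant along a subsequence. Only finitely many $(k+1)$-steep bars of a given scale have graphs meeting a given bounded set. Hence one bar occurs infinitely often, and $(z,h)\in G_{k+1}$.

Now define
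\[
V_N(x)=\min\Bigl\{1,\ \min_{(z,h)\in G_N}\bigl(h+K^{N+1}|x-z|_1\bigr)\Bigr\}.
\]
Property (1) is clear. The set $\{V_N<1\}$ lies within distance $K^{-N-1}$ of $\Gamma_0\cup\dots\cup\Gamma_N$. So (3) follows from Lemma \ref{count} with $\rho=K^{-N}$, because $C_0^N\le K^{N/8}$.

It remains to prove (2). Note that $V_N(y)\le h$ whenever $(y,h)$ is anchored in $\cB_{\le N}$. Let $x\ne0$. If $V_N(x)=1$, or if the inner minimum is attained at some $z\ne x$, then Proposition \ref{basic} applies. In the remaining case $(x,V_N(x))$ belongs to $G_N$ and is therefore anchored in $\cB_{\le N}$. As $x\ne0$ and $V_N(x)<1$, there is a bar $(I,g)\in\cB_k$ with $k\le N$ which contains $x$ in its relative interior and has $g(x)\le V_N(x)$. Since $V_N\le g$ on $I$, we have $g(x)=V_N(x)$.

Let $\phi$ touch $V_N$ from below at $x$, and let $d\in\cD_0$ be the direction of $I$. Then $\phi$ touches $g$ from below along $I$, so
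\[
|d\cdot D\phi(x)|\ge\frac{K^k}{2\sqrt3},\qquad\langle D^2\phi(x)d,d\rangle\le0.
\]
It is thus enough to show that $|D\phi(x)|\le70K^{k+1}$. If $k=N$, this follows from (1). If $k<N$, let $\nu=D\phi(x)/|D\phi(x)|$. For a small scale $R$ choose $y\in R\Z^3$ with $\|y-x-4R\nu\|\le R/2$. Lemma \ref{shield} gives
\[
3R|D\phi(x)|-o(R)\le\phi(y)-\phi(x)\le V_N(y)-g(x)\le208K^{k+1}R.
\]
We divide by $R$ and let $R\to0$.
\end{proof}

\section{Proof of the failure of H\"older and Harnack estimates}\label{sec4}

In this section $K$ and $\mu$ are as in Proposition \ref{thin}. We chain rescaled copies of the functions $V_N$ so that each copy hides the exceptional point of the previous one. Two independent random chains will avoid each other.

\begin{lem}\label{pair}
There are bounded, uniformly continuous $(\cD_0,\mu)$-supersolutions $v,v'$ in all of $\R^3$, points $z_j,z_j'$ for $j\in\Z$, and $c>0$, such that
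\[
v+v'\ge0,\qquad |z_j|,|z_j'|\le K^j,\qquad v(z_j),\,v'(z_j')\le-\frac{c}{1+|j|}.
\]
\end{lem}

\begin{proof}
Let $N_*$ be a large integer. For $j\in\Z$ put
\[
\tau_j=\frac1{10(1+j^2)},\qquad h_j=2\sum_{i\le j}\tau_i,\qquad N_j=N_*+\Bigl\lfloor\frac{|j|}{20}\Bigr\rfloor,\qquad\delta_j=K^{j-N_j}.
\]
Then $c/(1+|j|)\le h_j<1$. The sequences $h_j$ and $\delta_j$ are nondecreasing and tend to $0$ as $j\to-\infty$. Let $t_j$ be independent random variables, uniformly distributed in $[\tau_j/2,\tau_j]$. Reading the index of $e_i$ modulo $3$, define
\[
z_j=-\sum_{i\le j}t_iK^ie_i,\qquad
v_j(x)=-h_j+(1+h_j)V_{N_j}\Bigl(\frac{x-z_j}{K^j}\Bigr),\qquad E_j=\{v_j<1\}.
\]
We have $t_jK^j\le|z_j|\le K^j$, $-h_j\le v_j\le1$ and $v_j(z_j)=-h_j$. Since $z_{j-1}=z_j+t_jK^je_j$,
\begin{align}\label{hide}
v_j(z_{j-1})<-h_j+2\tau_j=v_{j-1}(z_{j-1}).
\end{align}
Define $z_j',v_j',E_j'$ in the same way from an independent copy of $(t_j)$.

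\textbf{Step 1.} We show that, for large $N_*$, with positive probability
\begin{align}\label{disjoint}
E_j\cap E_l'=\emptyset\quad\text{and}\quad(E_j\cup E_j')\cap Q_{\delta_j}=\emptyset\qquad\text{for all }j,l\in\Z.
\end{align}
The constants in this step do not depend on $N_*$ or $j$. By Proposition \ref{thin}, each of $E_l,E_l'$ lies in $Q_{6N_lK^l}$ and is covered by $CK^{5N_l/4}$ cubes of side $\delta_l$.

Let $F_j'=Q_{\delta_j}\cup\bigcup_{l\le j}E_l'$, and write $m=j-l$. If $0\le m\le2N_j$, then $N_l\le\frac{11}{10}N_j+1$ and $\delta_l\le\delta_j$. If $m>2N_j$, then $N_l\le2m$, so $N_lK^l\le2mK^{-m/2}\delta_j\le C\delta_j$. Therefore $F_j'$ is covered by $CN_jK^{11N_j/8}$ cubes of side $\delta_j$.

The set $E_j-z_j$ is deterministic, and $z_j$ is independent of $F_j'$. The variables $t_j,t_{j-1},t_{j-2}$ move $z_j$ in three orthogonal directions, so $z_j$ has a density bounded by $C(1+j^2)^3K^{-3j}$. Since $E_j$ meets $F_j'$ exactly when $z_j\in F_j'-(E_j-z_j)$, we obtain
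\[
\mathbb P(E_j\cap F_j'\ne\emptyset)\le C(1+j^2)^3K^{-3j}\cdot K^{5N_j/4}\cdot N_jK^{11N_j/8}\cdot\delta_j^3
=C(1+j^2)^3N_jK^{-3N_j/8}.
\]
The same bound holds with the two chains exchanged. The sum over $j\in\Z$ tends to $0$ as $N_*\to\infty$. We fix $N_*$ and a realization for which \eqref{disjoint} holds.

\textbf{Step 2.} Let
\[
c_j(x)=h_j+\frac{|x|_1}{\delta_j},\qquad\omega=\inf_jc_j,\qquad v=\min\Bigl\{\omega,\inf_jv_j\Bigr\},\qquad v'=\min\Bigl\{\omega,\inf_jv_j'\Bigr\}.
\]
Then $\omega\ge0$, and $\omega(x)\to0=\omega(0)$ as $x\to0$. If $x\in E_i\cup E_i'$, then $|x|_1>\delta_i$. Hence $c_j(x)\ge1$ for $j<i$ and $c_j(x)\ge h_i$ for $j\ge i$, so that $\omega(x)\ge h_i$. It follows that $v_i,v_i'\ge-\omega$ everywhere. Also $v_i+v_l'\ge0$, because at each point one of the two terms equals $1$. We conclude that
\[
v+v'\ge0,\qquad|v|,|v'|\le\min\{\omega,1\}.
\]

Outside any neighborhood of the origin we have $v_j=1$ and $c_j\ge1$ for all sufficiently negative $j$, and the remaining functions are uniformly Lipschitz. Together with $|v|\le\omega$, this shows that $v$ is uniformly continuous.

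Consider $v^J=\min_{|j|\le J}\min\{v_j,c_j\}$. By \eqref{hide}, for $j<J$ the function $v_j$ does not attain this minimum at $z_j$. So Propositions \ref{basic} and \ref{thin} show that $v^J$ is a supersolution in $\R^3\setminus\{0,z_J\}$. As $J\to\infty$ we have $|z_J|\to\infty$, and $v^J\to v$ locally uniformly by Dini's theorem. Thus $v$ is a supersolution in $\R^3\setminus\{0\}$.

Finally, $v(0)=0$, while $v(z_j)\le-h_j\le-c/(1+|j|)$ and $|z_j|\le K^j$. Letting $j\to-\infty$, we see that no $C^2$ function touches $v$ from below at the origin. So $v$ is a supersolution there as well. The same arguments apply to $v'$.
\end{proof}

The next lemma is a standard fact about the double obstacle problem. We include a proof by the usual iteration from optimal stopping.

\begin{lem}\label{obstacle}
Let $w\le v$ be bounded and uniformly continuous on $\R^3$. There is a uniformly continuous $u$ with $w\le u\le v$ which is superharmonic in $\{u<v\}$ and subharmonic in $\{u>w\}$. If $v-L|x|^2$ is concave and $w+L|x|^2$ is convex for some $L>0$, then $u\in W^{2,q}_{loc}$ for all $q<\infty$.
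\end{lem}

\begin{proof}
Let $A_r$ denote averaging over balls of radius $r$. Put $U_0=w$ and $U_{k+1}=\max\{w,\min\{v,A_rU_k\}\}$. This sequence is nondecreasing, lies between $w$ and $v$, and inherits any common modulus of continuity of $v$ and $w$. Its limit $u_r$ satisfies $u_r=\max\{w,\min\{v,A_ru_r\}\}$. Hence $A_ru_r\le u_r$ where $u_r<v$, and $A_ru_r\ge u_r$ where $u_r>w$.

Along a sequence $r\to0$, the functions $u_r$ converge locally uniformly to some $u$, and $r^{-2}(A_ru_r-u_r)\to\frac1{10}\Delta u$ in distributions. This proves the first assertion. Under the additional hypothesis, at a point where $A_ru_r>u_r$ we have $u_r=v$, and so $A_ru_r-u_r\le A_rv-v\le Lr^2$. Likewise $A_ru_r-u_r\ge-Lr^2$. Thus $\Delta u\in L^\infty$, and the Calder\'on--Zygmund estimate applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Assume first that $n=3$. Let $v,v'$ be given by Lemma \ref{pair}, and let $u$ be given by Lemma \ref{obstacle} for the obstacles $-v'\le v$. Then $u(z_j')-u(z_j)\ge2c/(1+|j|)$, which proves (2).

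Next put
\[
\tilde v(x)=\frac c2+\min_y\bigl(v(y)+L|x-y|^2\bigr),
\]
and define $\tilde v'$ likewise. For large $L$ we have $v\le\tilde v\le v+c/2$ and $v'\le\tilde v'\le v'+c/2$. At each point, $\tilde v$ is touched from above by a translate of $v$ plus a constant. So $\tilde v$ is a $(\cD_0,\mu)$-supersolution, and the same holds for $\tilde v'$. Let $\tilde u$ be given by Lemma \ref{obstacle} for the obstacles $-\tilde v'\le\tilde v$. Then $\tilde u\in W^{2,q}_{loc}$ for all $q<\infty$, and $\tilde u(z_0)<0<\tilde u(z_0')$.

\textbf{The viscosity inequalities.} Every $\nu\in\Sph^2$ has coordinates $(1,1,1)/\sqrt3$ in some orthonormal basis. By compactness there are finitely many orthonormal bases such that every $\nu\in\Sph^2$ satisfies $|d\cdot\nu|\ge1/2$ for all three vectors $d$ of one of them. Let $\cD$ consist of $\cD_0$, these vectors and their negatives.

Let $\phi$ touch $u$ from below at $x$. If $u(x)=v(x)$, then $\phi$ touches $v$ from below. If $u(x)<v(x)$, then $\Delta\phi(x)\le0$, so every orthonormal basis contains a vector $d$ with $\langle D^2\phi(x)d,d\rangle\le0$. Hence $u$ is a $(\cD,\mu)$-supersolution. The same argument applies to $-u$, $\tilde u$ and $-\tilde u$.

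Let $\cE$ be the union of the great circles through two linearly independent elements of $\cD$, and let $\theta=\mu/\sqrt3$. Suppose $\nu\in\Sph^2$ and $X_1\in\cE$ satisfy $|X_1\cdot\nu|\ge\mu$. We complete $X_1$ to a frame as follows. If, say, $|\nu_3|$ is the largest of the $|\nu_i|$, let $X_2,X_3$ be the unit vectors in the directions $(\nu_3,0,-\nu_1)$ and $(0,\nu_3,-\nu_2)$. They lie on coordinate circles, are orthogonal to $\nu$, and satisfy $|X_2\times X_3|\ge|\nu_3|\ge1/\sqrt3$. Therefore $X\in\cF(\cE)$, and
\begin{align}\label{rankone}
N_X(\xi,M)=|X_1\cdot\xi|^p\langle MX_1,X_1\rangle\,e_1\otimes e_1\qquad\text{whenever }\xi\in\R\nu.
\end{align}
Taking for $X_1$ the direction supplied by the supersolution property proves (1) for test functions with nonzero gradient. For zero gradient, $N_X$ vanishes.

\textbf{The equation for $\tilde u$.} At almost every $x$, the function $\tilde u$ has a second order Taylor expansion given by its weak derivatives. At such a point, suppose that $D\tilde u(x)\ne0$ and let $\nu=D\tilde u(x)/|D\tilde u(x)|$. We test with the Taylor polynomial $\pm\epsilon|\cdot-x|^2$ and let $\epsilon\to0$. Since $\cD$ is finite and symmetric, we find $d_\pm\in\cD$ with
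\[
d_\pm\cdot\nu\ge\mu,\qquad\langle D^2\tilde u(x)d_-,d_-\rangle\le0\le\langle D^2\tilde u(x)d_+,d_+\rangle.
\]
Some $e\in[d_-,d_+]$ satisfies $\langle D^2\tilde u(x)e,e\rangle=0$, and $\mu\le e\cdot\nu\le|e|\le1$. Put $X_1(x)=e/|e|\in\cE$ and complete the frame as above. At all other points put $X(x)=I_3$. Choosing always the first admissible element of a finite list, and the zero $e$ closest to $d_-$, makes $X$ Borel. Now \eqref{rankone} proves (3).

If $n>3$, we extend $u$ and $\tilde u$ to be independent of $x_4,\dots,x_n$. For $j\ge4$ we take $X_j=e_j$ and add to $\cE$ the great circle through $e_1$ and $e_j$. Every test function has $D_j\phi=0$ at the touching point for $j\ge4$, so \eqref{rankone} still applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $a=X_1\otimes X_1$ at the points where $X_1=e/|e|$ was constructed above, and $a=I_n/n$ elsewhere. Since $D^2\tilde u=0$ almost everywhere on $\{D\tilde u=0\}$, we have $\tr(aD^2\tilde u)=0$ almost everywhere. Moreover \eqref{coercive} holds with $c=\min\{\mu^2,1/n\}$. For large $R$, the function $(\tilde u(Rx)-\inf\tilde u)/\osc_{\R^n}\tilde u$ and the coefficients $a(Rx)$ have the required properties.
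\end{proof}

\section{Barrier function and measure estimate}\label{sec5}

We turn to the positive results. In this section and the next, $\cA$ has no characteristic curve, constants depend only on $\cA$ unless stated otherwise, and $\kappa=10n$. We abbreviate $\overline S_\eta=\overline S(\cA^\eta,\eta,\eta)$ for $\eta\ge0$.

If $a\nu=0$ for some $(\nu,a)\in\cA$, the curve $(1+t)\nu$ would be characteristic. By compactness there are therefore $\eta_0\in(0,1)$ and $\lambda_0,\Lambda_0>0$ such that
\begin{align}\label{radial}
\langle a\nu,\nu\rangle\ge\lambda_0\quad\text{and}\quad\tr a\le\Lambda_0\qquad\text{for all }(\nu,a)\in\cA^{\eta_0}.
\end{align}
The doubling property uses nothing else.

\begin{lem}\label{doubling}
Let $0<s<1$ and $0<R\le5n$. If $v\in\overline S_{\eta_0}$ is continuous and nonnegative in $\overline B_{2R}(z)$, then
\[
\min_{\overline B_{sR}(z)}v\le C(s)\Bigl(\min_{\overline B_R(z)}v+R\Bigr).
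\]
\end{lem}

\begin{proof}
Let $z=0$ and $m=\min_{\overline B_{sR}}v$. Fix $\beta\ge1$ with $(\beta+2)\lambda_0>\Lambda_0+10n$, and consider
\[
\Phi(x)=ms^\beta\bigl(|x/R|^{-\beta}-2^{-\beta}\bigr),\qquad sR\le|x|\le2R.
\]
If $m\le C(s)R$ there is nothing to prove, so we may assume $|D\Phi|>1$ in this annulus. For $\nu=D\Phi/|D\Phi|$ and $(\nu,a)\in\cA^{\eta_0}$, inequality \eqref{radial} gives
\[
\tr(aD^2\Phi)=\frac{|D\Phi|}{|x|}\bigl((\beta+2)\langle a\nu,\nu\rangle-\tr a\bigr)>|D\Phi|.
\]
Hence $v-\Phi$ has no interior minimum. It is nonnegative on the boundary of the annulus, so $v\ge\Phi$ there, and $\min_{\overline B_R}v\ge ms^\beta/2$.
\end{proof}

Call $v$ \emph{normalized} if it is continuous and nonnegative in $Q_\kappa$ and $\min_{Q_1}v\le1$. By Lemma \ref{doubling} with $R=\sqrt n$, there is a constant $M$ such that every normalized $v\in\overline S_{\eta_0}$ satisfies
\begin{align}\label{low}
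\min_{\overline B_{1/8}}v\le M/32.
\end{align}
For any lower semicontinuous $v:Q_\kappa\to[0,\infty]$ satisfying \eqref{low}, define
\[
h_v(y)=\min_{x\in Q_\kappa}\Bigl(\frac{v(x)}M+\frac12|x-y|^2\Bigr),\qquad y\in B_{1/8}.
\]
Let the \emph{contact set} $T(v)$ consist of all minimizers $x$, as $y$ ranges over $B_{1/8}$. Since $h_v\le1/16$, every $x\in T(v)$ satisfies
\begin{align}\label{contact}
|x|<\tfrac12,\qquad v(x)\le M,\qquad v(x')\ge v(x)-C|x'-x|\quad\text{for }x'\in Q_\kappa.
\end{align}
The function $h_v$ is semiconcave. If $x$ is a minimizer for $y$, then
\begin{align}\label{supergrad}
h_v(y')\le h_v(y)+(y-x)\cdot(y'-y)+\tfrac12|y'-y|^2\qquad\text{for }y'\in B_{1/8}.
\end{align}
So at a point of differentiability the only minimizer is $\pi_v(y)=y-Dh_v(y)$.

We first prove a measure estimate without any quantitative bound.

\begin{lem}\label{positive}
Let $v:Q_\kappa\to[0,\infty]$ belong to $\overline S_0$ and satisfy \eqref{low}. Then the image of $\pi_v$ contains a set of positive measure.
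\end{lem}

\begin{proof}
Suppose not. Let $Y$ and $\Xi$ be given by Lemma \ref{Alex} for $h_v$. On $Y$ we have $\pi_v(y)=y-\Xi(y)$. By the inverse function theorem, $\det(I_n-D\Xi)=0$ almost everywhere in $Y$. Since $D\Xi=0$ almost everywhere on $\{\Xi=0\}$, it follows that $\Xi\ne0$ almost everywhere in $Y$. After removing a null set, we may thus choose a Borel unit vector field $m$ on $Y$ such that
\[
\Xi(y)\ne0,\qquad D\Xi(y)\,m(y)=m(y)\qquad\text{for all }y\in Y.
\]

Fix $y\in Y$ and write $\xi=\Xi(y)$, $H=D\Xi(y)$, $m=m(y)$ and $x=y-\xi$. For $t>0$ and small $z\in\R^n$, we use the inequality $v(x')/M\ge h_v(y')-\frac12|x'-y'|^2$ with $x'=x+z$ and $y'=y+z+t(m\cdot z)m$. Expanding $h_v$ at $y$ and using $Hm=m$, we get
\[
\frac{v(x+z)}M\ge\frac{v(x)}M+\xi\cdot z+\frac12\langle Hz,z\rangle+t(m\cdot z)^2+o(|z|^2).
\]
As $v\in\overline S_0$, there is $a_t\in\cA(\xi)$ with $\tr(a_t(H-I_n))+2t\langle a_tm,m\rangle\le0$. We let $t\to\infty$ and use the compactness of $\cA(\xi)$. It follows that
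\begin{align}\label{kernel}
a\,m(y)=0\quad\text{for some }a\in\cA(\Xi(y)),\qquad\text{for every }y\in Y.
\end{align}

Choose a Borel orthonormal basis of $m(y)^\perp$, and apply Lemma \ref{Alb} to each of its $n-1$ fields, extended by zero outside $Y$. We obtain $\Psi\in C^1(B_{1/8};\R^{n-1})$ and a set $Y'\subset Y$ of positive measure on which $\ker D\Psi=\R m$. Near a density point of $Y'$ that belongs to $Y'$, the map $\Psi$ can be completed to a $C^1$ system of coordinates. By Fubini's theorem, some level set of $\Psi$ contains a regular $C^1$ curve $\ell:[0,1]\to B_{1/8}$ with $\ell(t)\in Y'$ for a set of $t$ of positive measure. For those $t$, the vector $\ell'(t)$ is parallel to $m(\ell(t))$. Hence $\zeta=\Xi\circ\ell$ satisfies $\zeta(t)\ne0$ and $\zeta'(t)=\ell'(t)\ne0$. By \eqref{kernel}, $\zeta$ is characteristic, a contradiction.
\end{proof}

Compactness turns this into a uniform statement about the distance to the contact set.

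\begin{lem}\label{loglem}
For every $A>0$ there is a number $\eta=2^{-k}<\eta_0$, with $k\ge1$ an integer, such that every normalized $v\in\overline S_\eta$ satisfies
\[
\frac1{|Q_1|}\int_{Q_1}\log\bigl(\dist(x,T(v))+\eta\bigr)\,dx\le-A.
\]
\end{lem}

\begin{proof}
Otherwise, for all large $k$ there is a normalized $v_k\in\overline S_{2^{-k}}$ which violates the inequality with $\eta=2^{-k}$. The functions $h_{v_k}$ are uniformly bounded and Lipschitz, so we may pass to a subsequence along which they converge uniformly. Along it, let
\[
v(x)=\liminf_{k\to\infty,\ x'\to x}v_k(x').
\]
Then $v$ is lower semicontinuous, satisfies \eqref{low}, and $h_v=\lim h_{v_k}$. The stability argument for relaxed limits \cite[Section 6]{CIL}, together with the compactness of $\cA^{\eta_0}$, gives $v\in\overline S_0$.

Let $h_v$ be differentiable at $y$, and let $x_k\in T(v_k)$ be a minimizer for $y$. Passing to the limit in \eqref{supergrad} shows that every accumulation point of $(x_k)$ equals $\pi_v(y)$. By Lemma \ref{positive}, $\dist(\cdot,T(v_k))\to0$ on a subset of $Q_1$ of positive measure. The integrands are uniformly bounded from above, so by Fatou's lemma the integrals tend to $-\infty$. This is a contradiction.
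\end{proof}

\section{Proof of the Harnack inequality}\label{sec6}

For a dyadic subcube $Q=Q_r(z)$ of $Q_1$ we write $Q^*=Q_{\kappa r}(z)$, and note that $Q^*\subset Q_\kappa$. Given $v\in C(Q_\kappa)$, we measure its oscillation from below by
\[
\omega(Q)=\min_Qv-\min_{Q^*}v+r.
\]

\begin{lem}\label{partition}
There are $\eta,\epsilon\in(0,1)$ and $C$ with the following property. If $v\in C(Q_\kappa)\cap\overline S_\eta$, then every dyadic cube $Q\subset Q_1$ can be divided into finitely many strictly smaller dyadic cubes $Q'$ such that
\[
\sum_{Q'}|Q'|\,\omega(Q')^\epsilon\le(1-\epsilon)|Q|\,\omega(Q)^\epsilon,\qquad\min_{Q'}v\le\min_Qv+C\omega(Q).
\]
\end{lem}

\begin{proof}
Let $\eta$ be given by Lemma \ref{loglem} for a number $A$ chosen below. For $Q=Q_r(z)$ put
\[
w(x)=\frac{v(z+rx)-\min_{Q^*}v}{\omega(Q)}.
\]
This function is normalized, and it belongs to $\overline S_\eta$ because $r\le1$ and $r\le\omega(Q)$. Let $T=T(w)$.

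Starting from $Q_1$, divide a dyadic cube $Q_\rho(y)$ into its $2^n$ children whenever $\rho>\eta$ and $Q_{2\rho}(y)$ meets $T$. The cube $Q_1$ itself is divided, and the process ends after finitely many steps. Let $P=Q_\rho(y)$ be a final cube. Either $\rho=\eta$ or $Q_{2\rho}(y)$ misses $T$. In both cases
\begin{align}\label{whitney}
\eta\le\rho\le\dist(x,T)+\eta\qquad\text{for all }x\in P.
\end{align}
Since the parent of $P$ was divided, there is $x_1\in T\cap Q_{5\rho}(y)$. By \eqref{contact}, $w(x_1)-\min_{P^*}w\le C\rho$ and $\min_{P^*}w\le M$. We apply Lemma \ref{doubling} to $w-\min_{P^*}w$ with $R=5\sqrt n\rho$ and $sR=\rho$. This yields
\[
\min_Pw-\min_{P^*}w+\rho\le C_1\rho,\qquad\min_Pw\le M+C_1,
\]
where $C_1\ge1$ does not depend on $A$ or $\eta$. For $Q'=z+rP$ we deduce the second inequality of the lemma, and also $\omega(Q')\le C_1\rho\,\omega(Q)$.

Now take $A=2+\log C_1$. Let $\chi$ be the function on $Q_1$ which equals $\log(C_1\rho)$ on each final cube $Q_\rho(y)$. By \eqref{whitney} and Lemma \ref{loglem}, the mean of $\chi$ is at most $-2$, and $|\chi|\le b:=2+\log(C_1/\eta)$. Put $\epsilon=b^{-2}$. Then $|\epsilon\chi|\le1$, so $e^{\epsilon\chi}\le1+\epsilon\chi+\epsilon^2b^2$. Hence the mean of $e^{\epsilon\chi}$ is at most $1-\epsilon$, which is the first inequality.
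\end{proof}

From now on $\eta$ and $\epsilon$ are fixed as in this lemma. Iterating it gives the weak Harnack inequality.

\begin{thm}\label{Lep}
Let $v\in\overline S(\cA^\eta,\Lambda,\gamma)$ be continuous and nonnegative in $Q_{\kappa r}(z)$, where $\Lambda r\le\eta$. Then
\[
\Bigl(\frac1{|Q_r|}\int_{Q_r(z)}v^\epsilon\Bigr)^{1/\epsilon}\le C\Bigl(\min_{Q_r(z)}v+\gamma r\Bigr).
\]
\end{thm}

\begin{proof}
Replace $v$ by $v(z+rx)/m$, where $m$ is any number larger than $\min_{Q_r(z)}v+\gamma r/\eta$. We may then assume that $v\in\overline S_\eta$ is normalized, and we have to show $\int_{Q_1}v^\epsilon\le C$.

Let $\mathcal Q_0=\{Q_1\}$, and obtain $\mathcal Q_{j+1}$ by applying Lemma \ref{partition} to every cube of $\mathcal Q_j$. For almost every $x\in Q_1$ there is a unique cube $Q^j(x)\in\mathcal Q_j$ containing $x$, and these cubes shrink to $x$. Therefore
\[
v(x)=\lim_{j\to\infty}\min_{Q^j(x)}v\le1+C\sum_{j\ge0}\omega(Q^j(x)).
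\]
Since $t\mapsto t^\epsilon$ is subadditive and $\omega(Q_1)\le2$,
\[
\int_{Q_1}v^\epsilon\le|Q_1|+C\sum_{j\ge0}\sum_{Q\in\mathcal Q_j}|Q|\,\omega(Q)^\epsilon\le C\sum_{j\ge0}(1-\epsilon)^j\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
A curve $\zeta$ is characteristic for $\check\cA$ exactly when $-\zeta$ is characteristic for $\cA$. We may therefore replace $\cA$ by $\cA\cup\check\cA$, so that $u$ and $-u$ lie in the same class of supersolutions. The rest is the classical argument of \cite[Chapter 4]{CC}. We claim that if $u\in S(\cA^\eta,\Lambda,\gamma)$ is nonnegative in $Q_{\kappa r}(z)$ and $\Lambda r\le\eta$, then
\begin{align}\label{localH}
\max_{Q_{r/2}(z)}u\le C\Bigl(\min_{Q_r(z)}u+\gamma r\Bigr).
\end{align}

By scaling and Theorem \ref{Lep}, we may assume $z=0$, $r=1$, $\gamma\le1$ and $\int_{Q_1}u^\epsilon\le C$, and we have to bound $u$ in $Q_{1/2}$. Let $x_0$ maximize $(1-\|x\|)^{n/\epsilon}u(x)$ over $Q_1$. Put $d=1-\|x_0\|$ and $H=u(x_0)$. It suffices to show that $d^nH^\epsilon\le C$, so assume $d>0$ and $H\ge1$.

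For $0<s<1/2$, the function $v=(1-s)^{-n/\epsilon}H-u$ is nonnegative in $Q_{sd}(x_0)$, and $v(x_0)\le CsH$. By Theorem \ref{Lep}, the mean of $v^\epsilon$ over $Q_{sd/\kappa}(x_0)$ is at most $C(sH)^\epsilon$. Fix $s$ so small that $v\le H/2$ on at least half of this cube. There $u\ge H/2$, and so $d^nH^\epsilon\le C\int_{Q_1}u^\epsilon\le C$. This proves \eqref{localH}.

The Harnack inequality in $B_{1/2}$ follows from \eqref{localH} by a chain of cubes. Applying \eqref{localH} to $u-\min_{Q_{\kappa r}(z)}u$ and $\max_{Q_{\kappa r}(z)}u-u$ gives
\[
\osc_{Q_{r/2}(z)}u\le\vartheta\osc_{Q_{\kappa r}(z)}u+C\gamma r
\]
for some $\vartheta<1$, and iteration yields the H\"older estimate. If $\Lambda=\gamma=0$, the last inequality holds for every $r$, and letting $r\to\infty$ proves the Liouville theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
For $s\ge0$ let $\cA_s$ be the set of all pairs $(\nu,a)$ with $\nu\in\Sph^{n-1}$ and
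\[
a=X\diag{|X_i\cdot\nu|^{p/2}}b\diag{|X_i\cdot\nu|^{p/2}}X^T,\qquad X\in\cF(\cE^s),\quad\lambda I_n\le b\le\Lambda I_n.
\]
These sets are compact and decrease to $\cA_0$ as $s\downarrow0$. For $\xi\ne0$, the numbers $\cP^\pm_{\cE^s}(\xi,M)$ are the extreme values of $|\xi|^p\tr(aM)$ over $a\in\cA_s(\xi)$. Hence a solution of \eqref{PDE} for $\cE^s$ belongs to $S(\cA_s,\Lambda+1,\gamma)$ with $\gamma=\|f\|_{L^\infty}^{1/(1+p)}$. Likewise, a solution of $\cP^-_{\cE^s}\le0\le\cP^+_{\cE^s}$ belongs to $S(\cA_s,0,0)$. For any $\eta>0$ we have $\cA_s\subset(\cA_0)^\eta$ when $s$ is small. By Theorem \ref{Main3}, it remains to show that $\cA_0$ has no characteristic curve.

Let $\zeta$ be a $C^1$ curve. Suppose that $\zeta(t)\ne0$, $\zeta'(t)\ne0$ and $a\zeta'(t)=0$ for some $a\in\cA_0(\zeta(t))$. The corresponding frame then satisfies $(X_i\cdot\zeta(t))(X_i\cdot\zeta'(t))=0$ for all $i$. Since the $X_i$ span $\R^n$, there is $e\in\cE$ such that
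\begin{align}\label{cross}
e\cdot\zeta(t)=0,\qquad e\cdot\zeta'(t)\ne0.
\end{align}

The set of pairs $(t,e)\in[0,1]\times\cE$ with $e\cdot\zeta'(t)\ne0$ is covered by countably many products $J\times U$, where $J$ is an interval, $U\subset\cE$, and $|e\cdot\zeta'(t)|\ge c$ on $J\times U$ for some $c=c(J,U)>0$. If two pairs $(t,e),(\bar t,\bar e)\in J\times U$ satisfy \eqref{cross}, then
\[
c|t-\bar t|\le|e\cdot\zeta(\bar t)|=|(e-\bar e)\cdot\zeta(\bar t)|\le|e-\bar e|\max|\zeta|.
\]
So the values of $t$ arising from $J\times U$ form a Lipschitz image of a subset of $\cE$. Since $\mathcal H^1(\cE)=0$, they form a null set. Thus $\zeta$ is not characteristic.
\end{proof}

\end{document}
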